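\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

\title{On the lattices of Kummer-like surfaces and double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagano and Shiga determined the transcendental lattice and the N\'eron-Severi lattice of a generic Kummer-like $K3$ surface by computing monodromy and intersecting explicit $2$-cycles. We give a short proof of their theorem which needs neither computation. It rests on two observations:
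(1) The surface doubly covers a $K3$ surface whose transcendental lattice has odd determinant, and this forces the pull-back of that lattice to be primitive.
(2) One surface with an automorphism of order $9$ determines the generic Picard number.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: $K3$ surfaces; Nikulin involutions; transcendental lattices.}
\footnotetext{Mathematics Subject Classification 2020: Primary 14J28; Secondary 14J27.}}

\section*{Introduction}

The Kummer surfaces of principally polarized Abelian surfaces have three moduli. Nagano and Shiga \cite{NS} placed them in a family with four moduli, consisting of the \emph{Kummer-like surfaces}
\begin{align}\label{K}
K(t):\quad Z^2=Y^3+\Big(t_4+\frac{t_{10}}{s^2}\Big)Y+\Big(t_6+s^2+\frac{t_{12}}{s^2}+\frac{t_{18}}{s^4}\Big).
\end{align}
The substitution $X=s^2$ makes $K(t)$ a rational double covering of its \emph{partner surface}
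\begin{align}\label{S}
S(t):\quad Z^2=Y^3+\Big(t_4+\frac{t_{10}}{X}\Big)Y+\Big(t_6+X+\frac{t_{12}}{X}+\frac{t_{18}}{X^2}\Big).
\end{align}
Here $[t]=(t_4:t_6:t_{10}:t_{12}:t_{18})\in\mathbb{P}(4,6,10,12,18)$, and the Kummer surfaces lie over $t_{18}=0$. The symbols $K(t)$ and $S(t)$ stand for the smooth minimal models over $\mathbb{C}$. As is necessary for statements on Picard numbers, \emph{generic} means outside a countable union of proper closed subvarieties. We write $U$ for the hyperbolic plane and $L(n)$ for a lattice $L$ with its form multiplied by $n$, and we put
$$A=U\oplus U\oplus A_2(-1).$$

The main theorem of \cite{NS} (Theorem 4.1 there) says that the transcendental lattice $\Tr(K(t))$ is generically $A(2)$, and gives the N\'eron-Severi lattice $\NS(K(t))$ explicitly. The purpose of this paper is to prove the whole of that theorem by a simpler argument (Theorem \ref{ThmMain}).

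The isometry $\Tr(S(t))\simeq A$ was known from \cite{Na}. Nikulin's formula \cite{Ni3} expresses the transcendental lattice of a quotient in terms of the covering surface, but here the covering surface is the unknown one. For this reason the proof in \cite{NS} works directly on a reference surface, where it constructs cycles by hand. We shall see that one can pass from $S(t)$ up to $K(t)$ after all, for the following reasons.
\begin{itemize}
\item A class on $S(t)$ which is orthogonal to the branch curves is represented by a sphere avoiding them, and a sphere lifts to $K(t)$.
\item Hence, if the pull-back of $v\in A$ is divisible by $2$, then $v$ pairs evenly with all of $A$. Since $\det A=3$ is odd, $v$ is itself divisible by $2$.
\end{itemize}
This argument gives $\Tr(K(t))\simeq\Tr(S(t))(2)$ for \emph{every} $t$ with $t_{18}\neq0$ (Theorem \ref{ThmDouble}). Table 1 compares the two proofs.

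\begin{table}[h]
\centering
{\small
\begin{tabular}{lll}
\toprule
 & Proof in \cite{NS} & This paper\\
\midrule
Picard number & period mapping of \cite{Na} & one automorphism of order $9$\\[1mm]
$\Tr(K(t))$ & monodromy at $14$ singular fibres, & lifting of spheres,\\
 & $18$ explicit $2$-cycles, & parity of $\det A$\\
 & a $12\times12$ intersection matrix & \\[1mm]
$\NS(K(t))$ & embeddings, their complements, & discriminant forms\\
 & discriminant forms & \\
\bottomrule
\end{tabular}}
\caption{Ingredients of the two proofs}
\end{table}

We use no result of \cite{NS} or \cite{Na}, and we do not use the Torelli theorem. Apart from textbook facts on surfaces, the proof of Theorem \ref{ThmMain} quotes only Hopf's theorem on $H_2$ and two standard facts on even lattices (Proposition \ref{PropLattice}), which \cite{NS} also uses.

The general statements on involutions in Section 2.2 are close to earlier work, and it is their application that we offer as new. They can also be derived from Nikulin's formula, or from the description of the quotient map by van Geemen and Sarti (\cite{GS} Proposition 1.8). Both of those depend on the classification of the action of a Nikulin involution on cohomology, which we avoid. The idea of exploiting the simply connected complement of the fixed points goes back to Nikulin \cite{Ni1}, and Lemma \ref{LemLift} is a homological counterpart of exact sequences of Garbagnati (\cite{G} Proposition 2.4) and Whitcher (\cite{W} Theorem 2.1). Mehran \cite{Me} passes from a quotient to its double coverings when the quotient is a Kummer surface. For elliptic $K3$ surfaces with two fibres of type $II^*$, the scaling of the transcendental lattice under base change is due to Inose and Shioda (see \cite{Sh}).

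\section{Partner surfaces}

From now on we assume $t_{18}\neq0$. Put $g(X)=X^3+t_6X^2+t_{12}X+t_{18}$. With $(y,z)=(s^2Y,s^3Z)$ and $(y,z)=(X^2Y,X^3Z)$ respectively, the equations (\ref{K}) and (\ref{S}) become
\begin{align}
K(t):&\quad z^2=y^3+(t_4s^4+t_{10}s^2)\,y+s^2g(s^2),\label{KW}\\
S(t):&\quad z^2=y^3+(t_4X^4+t_{10}X^3)\,y+X^4g(X).\label{SW}
\end{align}
Regard the two coefficients as sections of $\mathcal{O}_{\mathbb{P}^1}(8)$ and $\mathcal{O}_{\mathbb{P}^1}(12)$. In both equations the discriminant is not identically zero, and the second coefficient has no zero of order greater than $5$. So both are minimal Weierstrass equations of elliptic $K3$ surfaces.

In (\ref{SW}) the coefficients vanish to orders $(\geq3,\,4)$ at $X=0$ and $(\geq4,\,5)$ at $X=\infty$. The fibres there are of types $IV^*$ and $II^*$. Their components and the zero section span a lattice
\begin{align}\label{M}
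M\simeq U\oplus E_8(-1)\oplus E_6(-1)
\end{align}
of rank $16$ in $\NS(S(t))$. It is primitive, because $|\det M|=3$ is square-free.

\begin{prop}\label{PropPartner}
For generic $[t]$, one has $\NS(S(t))=M$.
\end{prop}

\begin{proof}
It suffices to show that the generic Picard number is at most $16$. Let $B\subset\mathbb{C}^5$ be the Zariski open set where $t_{18}\neq0$ and all fibres over $X\neq0,\infty$ are irreducible. For $t\in B$, the Weierstrass model has just two singular points, of types $E_6$ and $E_8$, and the same sequence of blow-ups resolves them for all $t$. Thus the $S(t)$ form a smooth projective family over the irreducible variety $B$. In such a family the generic Picard number is the minimal one, so one example is enough.

Take $t^\circ=(0,0,0,0,1)$, that is,
$$S(t^\circ):\quad Z^2=Y^3+X+X^{-2}.$$
Its singular fibres over $X\neq0,\infty$ are of type $II$, so $t^\circ\in B$. Let $\zeta$ be a primitive ninth root of unity. The automorphism
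$$(X,Y,Z)\mapsto(\zeta^3X,\ \zeta Y,\ \zeta^6Z)$$
multiplies the holomorphic $2$-form $dY\wedge dX/(XZ)$ by $\zeta^4$. Its characteristic polynomial on $\Tr(S(t^\circ))$ is therefore divisible by the ninth cyclotomic polynomial, which has degree $6$. Hence the Picard number of $S(t^\circ)$ is at most $22-6=16$.
\end{proof}

\begin{rem}
Proposition \ref{PropPartner} was obtained in \cite{Na} Corollary 1.1 by means of the period mapping. The surface $S(t^\circ)$ is the example of order $9$ in the classification of Vorontsov and Kond\=o (see \cite{Ko}).
\end{rem}

\section{Lattices and double coverings of $K3$ surfaces}

\subsection{Discriminant forms}

For a non-degenerate even lattice $L$, let $\mathscr{A}_L=L^\vee/L$, and let $q_L:\mathscr{A}_L\to\mathbb{Q}/2\Z$ be the discriminant form.

\begin{prop}[\cite{Ni2} Proposition 1.6.1, Corollary 1.13.3]\label{PropLattice}
(1) If $L$ is a primitive sublattice of an even unimodular lattice, then $q_{L^\perp}\simeq-q_L$.

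(2) If $L$ is indefinite and $\mathscr{A}_L$ can be generated by ${\rm rank}(L)-2$ elements, then the signature and $q_L$ determine $L$ up to isometry.
\end{prop}

Let $\fu$ and $\fv$ be the forms on $(\Z/2\Z)^2$ with matrices
$$\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},$$
where diagonal entries are read modulo $2$ and the others modulo $1$. Note that $-\fu=\fu$ and $-\fv=\fv$. Let $\langle a\rangle$ be the form on $\Z/3\Z$ with value $a$ on a generator. Thus $q_{U(2)}=\fu$, $q_{E_6(-1)}=\langle-4/3\rangle$ and $q_A=\langle-2/3\rangle=\langle4/3\rangle$.

\subsection{Pull-back of a lattice of odd determinant}

Let $\iota$ be a Nikulin involution on a projective $K3$ surface $\fX$, that is, an involution preserving the holomorphic $2$-form. Its differential at a fixed point is $-1$, so the fixed points are isolated. Let $\widetilde{\fX}$ be their blow-up, with exceptional curves $C_1,\dots,C_k$. The quotient map $\pi:\widetilde{\fX}\to\fY=\widetilde{\fX}/\langle\iota\rangle$ is a double covering of a $K3$ surface, branched along the disjoint curves $N_i=\pi(C_i)$.

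We identify $H_2$ with $H^2$, and $H_2(\fX,\Z)$ with the orthogonal complement of the $C_i$ in $H_2(\widetilde{\fX},\Z)$. Set
$$H=\{v\in H_2(\fY,\Z)\mid (v\cdot N_i)=0\text{ for all }i\}.$$
We have $\pi_*C_i=N_i$, $\pi^*N_i=2C_i$ and the usual formulas for a double covering:
\begin{align}\label{Transfer}
(v\cdot\pi_*x)=(\pi^*v\cdot x),\qquad \pi_*\pi^*v=2v,\qquad \pi^*\pi_*x=x+\iota_*x.
\end{align}
It follows that $\pi_*$ maps $H_2(\fX,\Z)$ to $H$, and that $\pi^*$ embeds $H(2)$ in the $\iota$-invariant part of $H_2(\fX,\Z)$.

\begin{lem}\label{LemLift}
The map $\pi_*:H_2(\fX,\Z)\to H$ is surjective.
\end{lem}

\begin{proof}
Let $\fX^\circ\subset\fX$ be the complement of the fixed points, and let $\fY^\circ=\fY-\bigcup N_i$. In the exact sequence
$$H_2(\fY^\circ,\Z)\to H_2(\fY,\Z)\to H_2(\fY,\fY^\circ;\Z)\simeq\Z^k,$$
the second map takes the intersection numbers with the $N_i$. So every element of $H$ comes from $H_2(\fY^\circ,\Z)$.

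Since $\fX$ is a simply connected real $4$-manifold, $\fX^\circ$ is simply connected. It is an unramified double covering of $\fY^\circ$, so $\pi_1(\fY^\circ)=\Z/2\Z$. Hopf's theorem (\cite{Br} Theorem II.5.2) states that, for a connected CW complex $W$, the cokernel of $\pi_2(W)\to H_2(W,\Z)$ is the group homology $H_2(\pi_1(W),\Z)$. This group vanishes when $\pi_1(W)$ is cyclic. Hence every class in $H_2(\fY^\circ,\Z)$ is represented by a map $S^2\to\fY^\circ$, and such a map lifts to $\fX^\circ$.
\end{proof}

\begin{prop}\label{PropOdd}
Let $P\subset H$ be a primitive sublattice of odd determinant. Then $\pi^*P$ is primitive in $H_2(\fX,\Z)$. If moreover $\Tr(\fY)\subset P$, then
$$\Tr(\fX)=\pi^*\Tr(\fY)\simeq\Tr(\fY)(2).$$
\end{prop}

\begin{proof}
Suppose that a non-zero multiple of $x\in H_2(\fX,\Z)$ lies in $\pi^*P$, and put $v=\pi_*x$. Then $x$ is $\iota$-invariant, so $\pi^*v=2x$ by (\ref{Transfer}). Also, a non-zero multiple of $v$ lies in $\pi_*\pi^*P=2P$, so $v\in P$.

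By Lemma \ref{LemLift}, any $w\in P$ is of the form $\pi_*y$, and then
$$(v\cdot w)=(\pi^*v\cdot y)=2(x\cdot y)\in2\Z.$$
As $\det P$ is odd, the pairing on $P/2P$ is non-degenerate. Therefore $v/2\in P$, and $x=\pi^*(v/2)\in\pi^*P$. This proves the first assertion.

If $\Tr(\fY)\subset P$, then $\pi^*\Tr(\fY)$ is primitive in $\pi^*P$, hence in $H_2(\fX,\Z)$. The rational span of a transcendental lattice is the smallest rational subspace whose complexification contains the holomorphic $2$-form. The injective map $\pi^*$ carries the $2$-form of $\fY$ to that of $\fX$. So the primitive sublattices $\pi^*\Tr(\fY)$ and $\Tr(\fX)$ have the same rational span, and they coincide.
\end{proof}

\subsection{Double covering of the partner surface}

\begin{thm}\label{ThmDouble}
For every $t$ with $t_{18}\neq0$, pull-back gives a Hodge isometry
$$\Tr(S(t))(2)\simeq\Tr(K(t)).$$
\end{thm}

\begin{proof}
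As in \cite{NS}, consider $\iota:(s,Y,Z)\mapsto(-s,Y,Z)$. This birational involution of the $K3$ surface $\fX=K(t)$ is biregular, and it preserves the holomorphic $2$-form $dY\wedge ds/(sZ)$. Its fixed field is $\mathbb{C}(s^2,Y,Z)$, so the $K3$ surface $\fY$ is $S(t)$.

The fixed points of $\iota$ lie over $s=0,\infty$. Hence the curves $N_i$ are components of the fibres over $X=0,\infty$, and their classes belong to the lattice $M$ of (\ref{M}). The primitive sublattice $P=M^\perp$ thus satisfies $\Tr(S(t))\subset P\subset H$. Since $|\det P|=|\det M|=3$, Proposition \ref{PropOdd} applies.
\end{proof}

\section{Lattice structure of the Kummer-like surfaces}

We can now prove the theorem of Nagano and Shiga.

\begin{thm}[\cite{NS} Theorem 4.1]\label{ThmMain}
Let $[t]$ be generic.

(1) The lattice $\Tr(K(t))$ is isometric to $A(2)=U(2)\oplus U(2)\oplus A_2(-2)$, and it embeds primitively in $U^{\oplus3}\oplus E_8(-2)$.

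(2) The lattice $\NS(K(t))$ is isometric to $U(2)\oplus E_8(-1)\oplus L_6$, where
\begin{align}\label{L6}
L_6=\begin{pmatrix}
-2&1&1&0&0&0\\
1&-4&0&2&0&0\\
1&0&-4&0&2&0\\
0&2&0&-4&2&0\\
0&0&2&2&-4&2\\
0&0&0&0&2&-4
\end{pmatrix}.
\end{align}
\end{thm}

\subsection{Transcendental lattice}

\begin{proof}[Proof of Theorem \ref{ThmMain} (1)]
By Proposition \ref{PropPartner}, $\Tr(S(t))=M^\perp$. This lattice has signature $(2,4)$ and discriminant form $-q_{E_6(-1)}=q_A$, so it is isometric to $A$ by Proposition \ref{PropLattice}. Theorem \ref{ThmDouble} now gives $\Tr(K(t))\simeq A(2)$.

For the embedding, let $\{e_i,f_i\}$ be the standard basis of the $i$-th copy of $U$. In the basis of $E_8(-2)$ given by the Dynkin diagram, choose $\alpha_1,\dots,\alpha_4$ forming a subdiagram of type $A_1+A_1+A_2$, in this order. The vectors
$$e_1,\quad e_1+2f_1+\alpha_1,\qquad e_2,\quad e_2+2f_2+\alpha_2,\qquad \alpha_3,\quad\alpha_4$$
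have intersection matrix $A(2)$. Together with $f_1,f_2,e_3,f_3$ and the other four $\alpha_j$, they form a basis of $U^{\oplus3}\oplus E_8(-2)$.
\end{proof}

\subsection{N\'eron-Severi lattice}

\begin{lem}\label{LemForms}
(1) One has $q_{A_2(-2)}\simeq\fv\oplus\langle-4/3\rangle$.

(2) The lattice $L_6$ is negative definite, and $q_{L_6}\simeq\fv\oplus\fu\oplus\langle4/3\rangle$.
\end{lem}

\begin{proof}
(1) Let $\{n_1,n_2\}$ be a basis with $n_1^2=n_2^2=-4$ and $(n_1\cdot n_2)=2$. The discriminant group has order $12$. The dual vectors $n_1/2$ and $n_2/2$ give $\fv$, and $(n_1-n_2)/3$ gives $\langle-4/3\rangle$.

(2) Let $\{b_1,\dots,b_6\}$ be the basis of (\ref{L6}). The vectors $b_2,\dots,b_6$ span $D_5(-2)$, of determinant $-128$. The vector
$$c=8b_1+6b_2+7b_3+8b_4+10b_5+5b_6$$
is orthogonal to them and satisfies $(c\cdot b_1)=-3$, so $c^2=-24$. Since $D_5(-2)\oplus\Z c$ has index $8$ in $L_6$, the lattice $L_6$ is negative definite of determinant $128\cdot24/8^2=48$.

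The $3$-part of $\mathscr{A}_{L_6}$ is generated by $c/3$, whose square is $-8/3\equiv4/3\pmod 2$. The four vectors
$$\frac{b_4}{2},\qquad\frac{b_5}{2},\qquad\frac{b_4+b_6}{2},\qquad\frac{b_2+b_3+b_5+b_6}{2}$$
lie in $L_6^\vee$ and have intersection matrix
$$\begin{pmatrix}-1&1/2&-1&1\\1/2&-1&1&0\\-1&1&-2&1/2\\1&0&1/2&-2\end{pmatrix}.$$
This matrix represents the non-degenerate form $\fv\oplus\fu$. So they generate a subgroup of order $16$, which is the whole $2$-part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain} (2)]
By part (1), Proposition \ref{PropLattice} (1) and Lemma \ref{LemForms}, both $\NS(K(t))$ and $U(2)\oplus E_8(-1)\oplus L_6$ are even lattices of signature $(1,15)$ with discriminant form
$$-q_{A(2)}\simeq\fu\oplus\fu\oplus\fv\oplus\langle4/3\rangle.$$
The underlying group is generated by $6\leq16-2$ elements. By Proposition \ref{PropLattice} (2), the two lattices are isometric.
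\end{proof}

\begin{rem}
The answer can be put in a form parallel to (\ref{M}):
$$\NS(K(t))\simeq U\oplus E_8(-1)\oplus E_6(-2).$$
Indeed, $E_6(-2)$ contains $A_2(-2)^{\oplus3}$ with index $3$, so the $2$-part of its discriminant form is $\fv^{\oplus3}\simeq\fu^{\oplus2}\oplus\fv$. The $3$-part is $\langle-8/3\rangle=\langle4/3\rangle$, and Proposition \ref{PropLattice} (2) applies again.
\end{rem}

\section{A remark on the sandwich phenomenon}

The parity of $\det A$ also accounts for the second result of \cite{NS}, that generically there is no double covering $S(t)\dashrightarrow K(t)$. Such a covering would come from a Nikulin involution on $S(t)$. In this section only, we use the theorem of Nikulin and Morrison that the invariant lattice of a Nikulin involution is $U^{\oplus3}\oplus E_8(-2)$ (see \cite{GS} Section 1.3). The proof below is a coordinate-free form of the parity argument in \cite{NS}.

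\begin{thm}[cf.\ \cite{NS} Theorem 5.2]
If $\Tr(S(t))\simeq A$, and in particular if $[t]$ is generic, then $S(t)$ has no Nikulin involution.
\end{thm}

\begin{proof}
A Nikulin involution fixes the transcendental lattice pointwise, so it would give an embedding $A\hookrightarrow U^{\oplus3}\oplus E_8(-2)$. The quadratic form $x^2/2\bmod2$ vanishes on $E_8(-2)$. Hence it is preserved by the induced map $A/2A\to U^{\oplus3}/2U^{\oplus3}$. Since $\det A$ is odd, this map is injective, and so bijective. But the form has $28$ zeros on $A/2A$ and $36$ zeros on $U^{\oplus3}/2U^{\oplus3}$, a contradiction.
\end{proof}

\end{document}
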